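\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, mathrsfs, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\n}{\Vert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calV}{\mathscr{V}}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[A short proof of second quantisation]{A Short Proof of Second
Quantisation for Skew Convolution Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Applebaum and van Neerven represented the transition operator of a skew
convolution product as a second quantised operator, both for Gaussian measures
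and for infinitely divisible measures of pure jump type. We give a short proof
that uses no Malliavin calculus, Poisson random measures or Poisson chaos
expansion. In the jump case, the Fock space isometry is obtained from the
L\'evy-Khintchine formula by one monotone class argument. The commutation
relations are proved under the original hypotheses. One further clause of the
original statement, the contractivity of the one-particle operator in the jump
case, is false in general. We show that it holds exactly when the skew
convolution factor is infinitely divisible.
\end{abstract}

\maketitle

\section{Introduction}

The transition operators of an Ornstein-Uhlenbeck process with L\'evy noise
act by a linear change of variable followed by a convolution. Semigroups of
such operators are known as Mehler semigroups \cite{BRS, FR}, and one useful
way to study them is to transfer them to Fock space, where they become second
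quantised operators. For Gaussian noise this was done by Chojnowska-Michalik
and Goldys \cite{CMG} in Hilbert spaces and by van Neerven \cite{VN} in Banach
spaces. Peszat \cite{Pesz} treated jump noise in Hilbert spaces.

Applebaum and van Neerven \cite{AN1} found that neither a semigroup nor an
invariant measure is needed. They start from probability measures on Banach
spaces satisfying
$$ T(\mu_1)*\rho=\mu_2, $$
and consider the operator $P_Tf(x)=\int f(T(x)+z)\,d\rho(z)$. Their main result
identifies $P_T$ with the second quantisation of the adjoint of $T$ when
$\mu_1$ and $\mu_2$ are both Gaussian \cite[Theorem 3.5]{AN1} or both of pure
jump type \cite[Theorem 4.4]{AN1}. The Gaussian half is proved with Malliavin
derivatives and Stroock's formula. For the jump half the measures are realised
as laws of vector-valued Poisson integrals, using \cite{RvG}, and the Fock
space theorem of Last and Penrose \cite{LP} is applied on configuration space.
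The sequel \cite{AN2} builds on both halves to treat general infinitely
divisible measures when $\rho$ is infinitely divisible.

Here we prove the two theorems directly from characteristic functions. The
normalised characters $e^{i\lb\cdot,x^*\rb}/\wh\mu(x^*)$ have the same inner
products as certain exponential vectors in Fock space, and $P_T$ carries
normalised characters to functions of the same kind. In the Gaussian case this
settles the matter at once. In the jump case we must also show that the
resulting isometry is given by expected iterated differences on all of
$L^2(E,\mu)$. It is not even clear at first that these expectations exist,
and it is for such facts that \cite{AN1} relies on \cite{LP}. Our device is to
replace the differences by translations. Translations preserve positivity, so
monotone convergence yields the existence of the integrals and their values in
a single step.

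One clause of \cite[Theorem 4.4]{AN1} has to be corrected. Besides the
commutation relation, that theorem asserts that composition with $T$ is a
contraction between the $L^2$-spaces of the two L\'evy measures, and likewise
for their powers. The appendix gives a counterexample on the real line. We
prove the commutation relation with no added hypothesis, and we prove that the
contraction clause is true if and only if $\rho$ is infinitely divisible. This
condition is met by Ornstein-Uhlenbeck processes with L\'evy noise.

Several of the ingredients are old. The embedding into Fock space determined by
an infinitely divisible positive definite function goes back to work of Araki,
Streater, Guichardet, and Parthasarathy and Schmidt; see \cite{Gui, PS, Str},
and \cite{VT} for L\'evy processes. Testing on exponentials is the classical
way to recognise a Gaussian second quantisation (see \cite{CMG, Jan}). It is
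also used for covariance identities in \cite{HPS}, and it is the first step in
\cite{LP}, where the passage to general functionals involves a monotone class
argument and the Mecke formula. The action of $P_T$ on normalised characters is
\cite[Proposition 2.6]{AN1}, and an approach through these vectors was proposed
in the lecture \cite{App}. In \cite{AN1}, however, that identity is not used in
the proofs of the two theorems. What we add is the short proof of Proposition
\ref{prop:kernels} and the correction just described.

\vspace{5pt}

{\it Notation}. Banach spaces are real and separable, and measures on them are
Borel measures. No generality is lost: separability is assumed in \cite{AN1} in
the jump case, and a centred Gaussian Radon measure lives on the closure of its
reproducing kernel Hilbert space, which is separable. We write $\lb x,x^*\rb$
for the duality between $E$ and $E^*$, and $[\cdot,\cdot]$ for inner products,
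taken linear in the first variable. We put $\E_\mu f=\int f\,d\mu$, and
$\wh\mu(\phi)=\E_\mu e^{i\phi}$ for Borel $\phi:E\to\R$. Function spaces and
Fock spaces are complexified. The operators in the two theorems preserve real
elements, so the real versions follow by restriction.

\section{Skew maps and exponential vectors}\label{sec:skew}

Let $\mu_1$ and $\mu_2$ be probability measures on $E_1$ and $E_2$, and suppose
that $\wh{\mu_2}$ has no zeros on $E_2^*$. In the terminology of \cite{AN1}, a
Borel mapping $T:E_1\to E_2$ is a {\em skew map}, with {\em skew convolution
factor} $\rho$, if $\rho$ is a probability measure and $T(\mu_1)*\rho=\mu_2$.
Equivalently,
\begin{equation}\label{eq:skew}
\wh{\mu_1}(x^*\circ T)\,\wh\rho(x^*)=\wh{\mu_2}(x^*),\qquad x^*\in E_2^*,
\end{equation}
so $\rho$ is unique. The formula
$$ P_Tf(x):=\int_{E_2}f(T(x)+z)\,d\rho(z) $$
defines a contraction from $L^2(E_2,\mu_2)$ to $L^2(E_1,\mu_1)$, because
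Jensen's inequality gives
$\E_{\mu_1}(P_T|f|)^2\le\E_{\mu_1}P_T(|f|^2)=\E_{\mu_2}|f|^2$.

Let $\mu$ be a probability measure on $E$ such that $\wh\mu$ has no zeros on
$E^*$. The {\em exponential martingale vectors} of \cite{AN1} are the functions
$$ K_{\mu,\phi}:=e^{i\phi}/\wh\mu(\phi), $$
defined whenever $\wh\mu(\phi)\ne0$. Those with $\phi=x^*\in E^*$ are total in
$L^2(E,\mu)$: if $f$ is orthogonal to all of them, then the measure $f\,d\mu$
has Fourier transform zero. Since
$P_Te^{ix^*}=\wh\rho(x^*)e^{ix^*\circ T}$, division by \eqref{eq:skew} gives
\begin{equation}\label{eq:PK}
P_TK_{\mu_2,x^*}=K_{\mu_1,x^*\circ T},\qquad x^*\in E_2^*.
\end{equation}

For a Hilbert space $\calH$, let $\calH^{\odot n}$ be the symmetric part of
$\calH^{\otimes n}$ and let $\Gamma(\calH)=\bigoplus_{n\ge0}\calH^{\odot n}$.
A contraction $A$ between Hilbert spaces has the contractive {\em second
quantisation} $\Gamma(A)=\bigoplus_{n\ge0}A^{\odot n}$. The {\em exponential
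vectors} $\Exp(h):=(h^{\otimes n}/\sqrt{n!})_{n\ge0}$ satisfy
$$ [\Exp(g),\Exp(h)]=e^{[g,h]},\qquad \Gamma(A)\Exp(h)=\Exp(Ah). $$

\begin{lemma}\label{lem:U}
Suppose that the vectors $u_{x^*}\in\calH$ satisfy
\begin{equation}\label{eq:Gram}
\frac{\wh\mu(x^*-y^*)}{\wh\mu(x^*)\,\wh\mu(-y^*)}=\exp\,[u_{x^*},u_{y^*}],
\qquad x^*,y^*\in E^*.
\end{equation}
Then there is a unique linear isometry $U_\mu$ from $L^2(E,\mu)$ into
$\Gamma(\calH)$ with $U_\mu K_{\mu,x^*}=\Exp(u_{x^*})$ for all $x^*\in E^*$.
\end{lemma}

\begin{proof}
The two sides of \eqref{eq:Gram} are $[K_{\mu,x^*},K_{\mu,y^*}]$ and
$[\Exp(u_{x^*}),\Exp(u_{y^*})]$. A correspondence that preserves inner products
on a total set extends uniquely to a linear isometry.
\end{proof}

\section{Second quantisation: Gaussian measures}\label{sec:Gauss}

We use the following standard material \cite{Bo, Jan}. A centred Gaussian
measure $\mu$ on $E$ has a reproducing kernel Hilbert space $H$, with inclusion
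$j:H\to E$, and the range of $j^*$ is dense in $H$. There is a linear isometry
$h\mapsto\phi_h$ from $H$ to a space of centred Gaussian variables in
$L^2(E,\mu)$ such that $\phi_{j^*x^*}=\lb\cdot,x^*\rb$. If $(h_k)$ is an
orthonormal basis of $H$ and $(\gamma_k)$ are independent standard Gaussian
variables, then $\sum_k\gamma_k\,jh_k$ converges in mean square in $E$ and has
law $\mu$.

The Wiener-It\^o isomorphism is the unitary operator
$$ W_\mu=\bigoplus_{n\ge0}\frac1{\sqrt{n!}}I_n:\Gamma(H)\to L^2(E,\mu) $$
determined by $I_n(h^{\otimes n})={\rm He}_n(\phi_h)$ for unit vectors
$h\in H$, where $\sum_n t^n{\rm He}_n(s)/n!=\exp(ts-t^2/2)$. Applying this
generating function with $t=i\n h\n$ and $s=\phi_h/\n h\n$ (the case $h=0$ is
trivial) gives
\begin{equation}\label{eq:WK}
W_\mu\Exp(ih)=\exp\big(i\phi_h+\tfrac12\n h\n^2\big)=K_{\mu,\phi_h},
\qquad h\in H.
\end{equation}

Now let $\mu_1$ and $\mu_2$ be centred Gaussian measures and let $T:H_1\to H_2$
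be a linear contraction. In this setting $P_T$ means $P_{\bar T}$, where
$\bar T:E_1\to E_2$ is the measurable linear extension of $T$. This is the
Borel mapping determined up to a $\mu_1$-null set by
\begin{equation}\label{eq:ext}
x^*\circ\bar T=\phi_{T^*j_2^*x^*}\quad\mu_1\text{-a.e.},
\qquad x^*\in E_2^*.
\end{equation}
For completeness we check that $P_T$ is defined.

\begin{lemma}
There is a skew map $\bar T$ for $(\mu_1,\mu_2)$ that satisfies \eqref{eq:ext}.
\end{lemma}

\begin{proof}
Let $(h_k)$ be an orthonormal basis of $H_2$ and put $S=(1-TT^*)^{1/2}$. Under
$\mu_1\times\mu_2$ the variables
$\gamma_k(x,z)=\phi_{T^*h_k}(x)+\phi_{Sh_k}(z)$ are centred, jointly Gaussian
and orthonormal. Hence $\sum_k\gamma_k\,j_2h_k$ converges in mean square and
has law $\mu_2$. Integrating out one variable shows that
$$ \bar T:=\sum_k\phi_{T^*h_k}\,j_2h_k\qquad\text{and}\qquad
R:=\sum_k\phi_{Sh_k}\,j_2h_k $$
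converge in mean square too. Thus $\bar T(\mu_1)*R(\mu_2)=\mu_2$, and applying
$x^*$ to the first series gives \eqref{eq:ext}.
\end{proof}

\begin{theorem}\label{thm:Gauss}
For every linear contraction $T:H_1\to H_2$ we have the commutative diagram
\begin{equation*}
\begin{CD}
L^2(E_2,\mu_2) @>P_T>> L^2(E_1,\mu_1)\\
@A{W_{\mu_2}}AA @AA{W_{\mu_1}}A\\
\Gamma(H_2) @>\Gamma(T^*)>> \Gamma(H_1)
\end{CD}
\end{equation*}
\end{theorem}

\begin{proof}
Let $x^*\in E_2^*$ and $h=j_2^*x^*$. By \eqref{eq:PK}, \eqref{eq:ext} and
\eqref{eq:WK},
$$ P_TK_{\mu_2,x^*}=K_{\mu_1,\phi_{T^*h}}=W_{\mu_1}\Exp(iT^*h)
=W_{\mu_1}\Gamma(T^*)W_{\mu_2}^{-1}K_{\mu_2,x^*}. $$
The vectors $K_{\mu_2,x^*}$ are total, so the result follows.
\end{proof}

\begin{remark}\label{rem:bounded}
The theorem covers every bounded linear skew map $B:E_1\to E_2$. Indeed,
\eqref{eq:skew} and $|\wh\rho|\le1$ give
$\n j_1^*B^*x^*\n\le\n j_2^*x^*\n$. So there is a contraction $T:H_1\to H_2$
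with $T^*j_2^*=j_1^*B^*$. This says that $B$ restricts to $T$ and that
\eqref{eq:ext} holds with $\bar T=B$.
\end{remark}

\section{Second quantisation: measures of pure jump type}\label{sec:jump}

A probability measure $\mu$ on $E$ is infinitely divisible of {\em pure jump
type} if $\wh\mu=e^\zeta$, where
\begin{equation}\label{eq:LK}
\zeta(x^*)=i\lb\xi,x^*\rb+\int_E\big(e^{i\lb y,x^*\rb}-1
-i\lb y,x^*\rb\one_{\{\n y\n\le1\}}\big)\,d\nu(y)
\end{equation}
for some $\xi\in E$ and some L\'evy measure $\nu$. These are the laws of the
shifted Poisson integrals considered in \cite{AN1}. For the moment we only need
to know that $\nu$ is $\sigma$-finite, has no mass at $0$, and integrates
$\min\{1,\lb\cdot,x^*\rb^2\}$ for every $x^*$ (see \cite{Hey, Lin}). We
identify $L^2(E,\nu)^{\odot n}$ with the space $L^2_\odot(E^n,\nu^n)$ of
symmetric square integrable functions.

The functions $u_{x^*}:=e^{i\lb\cdot,x^*\rb}-1$ belong to $L^2(E,\nu)$ and
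satisfy
$$ u_{x^*}\overline{u_{y^*}}=u_{x^*-y^*}-u_{x^*}-u_{-y^*}. $$
Since the linear terms in \eqref{eq:LK} cancel, integration gives
$$ [u_{x^*},u_{y^*}]=\zeta(x^*-y^*)-\zeta(x^*)-\zeta(-y^*). $$
Thus \eqref{eq:Gram} holds, and Lemma \ref{lem:U} provides an isometry
$$ U_\mu:L^2(E,\mu)\to\Gamma(L^2(E,\nu)). $$
We shall express it through the differences $D_yf(x):=f(x+y)-f(x)$. Their
iterates are
\begin{equation}\label{eq:D}
D^n_{y_1,\dots,y_n}f(x)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}
f\Big(x+\sum_{k\in J}y_k\Big).
\end{equation}

We use the monotone class theorem in the following form
\cite[Chapter 0, Theorem 2.2]{RY}. Suppose that a vector space of bounded real
functions contains the constants and is closed under bounded increasing limits
of nonnegative functions. If it contains a family that is closed under
multiplication, then it contains every bounded function measurable for the
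$\sigma$-algebra generated by that family.

\begin{proposition}\label{prop:kernels}
Let $f$ be a Borel function with $\E_\mu|f|^2<\infty$. For every $n$ and
$\nu^n$-almost every $(y_1,\dots,y_n)$, all terms in \eqref{eq:D} are
$\mu$-integrable in $x$, and
$$ U_\mu f=\Big(\frac1{\sqrt{n!}}\,\E_\mu D^nf\Big)_{n\ge0}. $$
\end{proposition}

\begin{proof}
Write $U_\mu f=(\tau^nf/\sqrt{n!})_{n\ge0}$, so that each $\tau^n$ is a bounded
operator from $L^2(E,\mu)$ to $L^2_\odot(E^n,\nu^n)$. Put
$y_J=(y_k)_{k\in J}$. We claim that for every $n\ge0$ and $\nu^n$-almost every
$y$,
\begin{equation}\label{eq:shift}
\int_Ef(x+y_1+\dots+y_n)\,d\mu(x)
=\sum_{J\subseteq\{1,\dots,n\}}\tau^{|J|}f(y_J),
\end{equation}
with an absolutely convergent integral. For $f=K_{\mu,x^*}$ we have
$\tau^kf=u_{x^*}^{\otimes k}$, and both sides equal
$\prod_{k=1}^n(1+u_{x^*}(y_k))$.

Let $\calV$ be the vector space of real square integrable Borel functions for
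which the claim holds. By linearity it contains the real span of the functions
$\cos\lb\cdot,x^*\rb$ and $\sin\lb\cdot,x^*\rb$. This span is an algebra
containing the constants, and it generates the Borel $\sigma$-algebra because
$E$ is separable.

Suppose that $f_m\in\calV$ and $0\le f_m\uparrow f$, where $f$ is square
integrable. Then $f_m\to f$ in $L^2(E,\mu)$. Along a subsequence, therefore,
$\tau^kf_m\to\tau^kf$ $\nu^k$-almost everywhere for all $k\le n$. So the right
side of \eqref{eq:shift} passes to the limit, and this limit is finite, for
$\nu^n$-almost every $y$. The left side passes to the limit by monotone
convergence. Hence $f\in\calV$.

By the monotone class theorem, $\calV$ contains all bounded real Borel
functions. Taking $f_m=\min\{f,m\}$ above, it contains all nonnegative square
integrable ones. The claim follows by linearity.

For almost every $y$, \eqref{eq:shift} holds for all the subtuples $y_J$ at
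once. Inserting it into \eqref{eq:D} gives
$$ \E_\mu D^n_{y_1,\dots,y_n}f
=\sum_J(-1)^{n-|J|}\sum_{L\subseteq J}\tau^{|L|}f(y_L)=\tau^nf(y), $$
since $\sum_{J\supseteq L}(-1)^{n-|J|}=0$ unless $L=\{1,\dots,n\}$.
\end{proof}

If $\mu(N)=0$, then \eqref{eq:shift} with $f=\one_N$ shows that
$\mu(N-y_1-\dots-y_n)=0$ for almost every $y$. The proposition is therefore
unaffected if $f$ is altered, infinite or undefined on a $\mu$-null set.

\medskip
From now on $\mu_1$ and $\mu_2$ are of pure jump type, with L\'evy measures
$\nu_1$ and $\nu_2$, and $T:E_1\to E_2$ is a linear Borel skew map with factor
$\rho$.

\begin{lemma}\label{lem:commute}
Let $f$ be a Borel function with $\E_{\mu_2}|f|^2<\infty$. For
$\nu_1^n$-almost every $(y_1,\dots,y_n)$, both of the following expectations
exist and
$$ \E_{\mu_1}D^n_{y_1,\dots,y_n}P_Tf=\E_{\mu_2}D^n_{Ty_1,\dots,Ty_n}f. $$
\end{lemma}

\begin{proof}
The computation is that of \cite[Lemma 4.3]{AN1}, applied to translations. We
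may assume that $f\ge0$. For every $y\in E_1$, Tonelli's theorem gives
$$ \E_{\mu_1}(P_Tf)(\cdot+y)=\iint f(Tx+z+Ty)\,d\rho(z)\,d\mu_1(x)
=\E_{\mu_2}f(\cdot+Ty). $$
Take $y=\sum_{k\in J}y_k$. By Proposition \ref{prop:kernels} the left side is
finite almost everywhere, so we can form the alternating sum \eqref{eq:D}.
\end{proof}

This proves the commutation relation. It remains to decide when the
substitution
$$ (T^*)^{\odot n}g(y_1,\dots,y_n):=g(Ty_1,\dots,Ty_n) $$
is a contraction on the whole of $L^2_\odot(E_2^n,\nu_2^n)$. As $\nu_1$ may
charge the kernel of $T$, we always choose representatives $g$ that vanish when
one of their arguments is $0$. The functions $\E_{\mu_2}D^nf$ have this
property.

For this step we need some general facts. A linear Borel mapping between
separable Banach spaces is bounded \cite[Theorem 9.10]{Kec}. Every infinitely
divisible measure is the convolution of a centred Gaussian measure and a
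measure given by \eqref{eq:LK}, and the Gaussian factor, $\xi$ and $\nu$ are
unique. L\'evy measures add under convolution, and under a bounded operator
they pass to their images with the mass at $0$ removed. A measure dominated by
a L\'evy measure is a L\'evy measure. For these statements see
\cite[Section 3.4]{Hey} and \cite[Chapter 5]{Lin}.

\begin{lemma}\label{lem:contr}
The substitution $(T^*)^{\odot n}$ is a well-defined contraction from
$L^2_\odot(E_2^n,\nu_2^n)$ to $L^2_\odot(E_1^n,\nu_1^n)$ for every $n$ if and
only if $\rho$ is infinitely divisible.
\end{lemma}

\begin{proof}
The measure $T(\mu_1)$ is of pure jump type, and its L\'evy measure $\lambda$
is the restriction of $T(\nu_1)$ to $E_2\setminus\{0\}$. A change of variables
gives
$$ \n(T^*)^{\odot n}g\n_{L^2(\nu_1^n)}=\n g\n_{L^2(\lambda^n)}. $$
So the substitutions are all contractions if and only if $\lambda\le\nu_2$; for
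necessity take $n=1$ and let $g$ be an indicator function.

If $\rho$ is infinitely divisible with L\'evy measure $\nu_\rho$, then
$\nu_2=\lambda+\nu_\rho\ge\lambda$. Conversely, if $\lambda\le\nu_2$, then
$\nu_2-\lambda$ is a L\'evy measure, and $\wh\rho=\wh{\mu_2}/\wh{T(\mu_1)}$ has
an exponent of the form \eqref{eq:LK} with this measure. Hence $\rho$ is
infinitely divisible.
\end{proof}

Proposition \ref{prop:kernels} and Lemma \ref{lem:commute} give the first part
of the next theorem, and Lemma \ref{lem:contr} gives the second.

\begin{theorem}\label{thm:jump}
Let $\mu_1$ and $\mu_2$ be infinitely divisible of pure jump type, and let
$T:E_1\to E_2$ be a linear Borel skew map with factor $\rho$.
\begin{enumerate}
\item The vertical arrows below are isometries, and the diagram commutes when
the lower arrow is applied to the functions $\E_{\mu_2}D^nf$ by substitution:
\begin{equation*}
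\begin{CD}
L^2(E_2,\mu_2) @>P_T>> L^2(E_1,\mu_1)\\
@V{\bigoplus_n\frac1{\sqrt{n!}}\E_{\mu_2}D^n}VV
@VV{\bigoplus_n\frac1{\sqrt{n!}}\E_{\mu_1}D^n}V\\
\Gamma(L^2(E_2,\nu_2)) @>{\bigoplus_n(T^*)^{\odot n}}>> \Gamma(L^2(E_1,\nu_1))
\end{CD}
\end{equation*}
In particular, on the range of $U_{\mu_2}$ the lower arrow is the contraction
$U_{\mu_1}P_TU_{\mu_2}^{-1}$.
\item The mappings $(T^*)^{\odot n}$ are all contractions from
$L^2_\odot(E_2^n,\nu_2^n)$ to $L^2_\odot(E_1^n,\nu_1^n)$ if and only if $\rho$
is infinitely divisible. The lower arrow is then defined on the whole Fock
space, and is the second quantisation of the contraction $g\mapsto g\circ T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The method also applies in the setting of \cite{AN2}, where $\mu_1$, $\mu_2$
and $\rho$ are arbitrary infinitely divisible measures and $T$ is bounded and
linear. The left side of \eqref{eq:Gram} is multiplicative under convolution,
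and for a centred Gaussian measure it equals $\exp\,[j^*x^*,j^*y^*]$. So Lemma
\ref{lem:U} applies with
$$ u_{x^*}=\big(ij^*x^*,\,e^{i\lb\cdot,x^*\rb}-1\big)\in H\oplus L^2(E,\nu), $$
where $H$ belongs to the Gaussian factor of $\mu$. By uniqueness of the
factors, $T$ is a skew map for the two Gaussian factors and
$\lambda\le\nu_2$. By Remark \ref{rem:bounded} and the proof of Lemma
\ref{lem:contr}, the operator $A(h,g):=((T|_{H_1})^*h,\,g\circ T)$ is a
contraction, and it sends $u_{x^*}$ to $u_{x^*\circ T}$. Now \eqref{eq:PK} and
totality give $U_{\mu_1}P_T=\Gamma(A)U_{\mu_2}$.
\end{remark}

\appendix
\section{Failure of contractivity for a general skew factor}

A skew convolution factor of two infinitely divisible measures need not be
infinitely divisible. An example due to Rosi\'nski appears in
\cite[Section 2]{AN2}. We use the well-known example of a Bernoulli law (see
\cite[Example 3.2]{LPS}) to show that there may then be no one-particle
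operator at all.

\begin{proposition}
There are compound Poisson measures $\mu_1$ and $\mu_2$ on $\R$ for which the
identity mapping $T$ is a skew map, but no linear mapping
$A:L^2(\R,\nu_2)\to L^2(\R,\nu_1)$ satisfies
$A\,\E_{\mu_2}Df=\E_{\mu_1}DP_Tf$ for all $f\in L^2(\R,\mu_2)$.
\end{proposition}

\begin{proof}
Fix $0<a<1$ and, with $k$ running through the positive integers, put
$$ \nu_1=\sum_{k\ {\rm even}}\frac{a^k}k\,\delta_k,\qquad
\nu_2=\sum_{k\ {\rm odd}}\frac{a^k}k\,\delta_k,\qquad
\rho=\frac{\delta_0+a\delta_1}{1+a}. $$
Let $\mu_1$ and $\mu_2$ be the compound Poisson measures with L\'evy measures
$\nu_1$ and $\nu_2$. The logarithmic series gives
$$ \wh\rho(t)=\frac{1+ae^{it}}{1+a}
=\exp\Big(\sum_{k\ge1}(-1)^{k-1}\frac{a^k}k(e^{ikt}-1)\Big)
=\frac{\wh{\mu_2}(t)}{\wh{\mu_1}(t)}, $$
so $\mu_1*\rho=\mu_2$. Take
$f=K_{\mu_2,\pi/2}+K_{\mu_2,-\pi/2}-K_{\mu_2,\pi}$. By \eqref{eq:PK}, both
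$\E_{\mu_2}D_yf$ and $\E_{\mu_1}D_yP_Tf$ are equal to
$$ g(y)=2\cos(\pi y/2)-e^{i\pi y}-1. $$
This function vanishes at the odd integers, while $g(2)=-4$. Thus $g=0$ in
$L^2(\R,\nu_2)$ and $g\ne0$ in $L^2(\R,\nu_1)$.
\end{proof}

In \cite{AN1}, contractivity is deduced from that of $P_T$ and the surjectivity
of the Last-Penrose isometry. That isometry is surjective on the space of all
square integrable Poisson functionals, but $L^2(E,\mu)$ is in general a proper
subspace of this space. The argument therefore gives only the contractivity
recorded in Theorem \ref{thm:jump}(1).

\end{document}
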